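\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title{The Rate Region of Linear Three-Level Diversity Coding with Exact Repair: Levels $1$, $2$ and $d$ for Every Repair Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multilevel diversity coding with regeneration, the message of level $k$ must be recoverable from any $k$ out of $n$ storage nodes, and every node must be exactly repairable from any $d$ others. Tian and Liu determined the rate region for four nodes, where the levels are $1$, $2$ and $d=3$, and found that mixing the messages can beat coding them separately. In this work, the entire region of linear codes with messages at levels $1$, $2$ and $d$ is determined for every $n>d\geq 3$. It is described by $d+3$ explicit inequalities and does not depend on $n$. It is attained by known single-level codes together with one explicit mixed code. Moreover, it is shown that separate coding is strictly suboptimal, for linear and nonlinear codes alike, whenever level $d$ and at least one of the levels $2,\dots,d-1$ carry data.
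\end{abstract}

\section{Introduction}
The data kept in a distributed storage system are rarely of equal importance. Some must remain available when almost all nodes are down, while others can be stored with little redundancy. Symmetrical multilevel diversity coding \cite{roche,yeung} models this situation by independent messages $M_1,M_2,\dots$, where any $k$ nodes must determine $M_1,\dots,M_k$. When only storage is counted, it is optimal to encode each message by itself.

A storage system must also replace its failed nodes. In an $(n,k,d)$ exact-repair regenerating code \cite{dimakis,rashmi}, each node holds $\alpha$ symbols, any $k$ nodes determine the file, and a lost node is rebuilt from $\beta$ symbols sent by each of any $d$ helpers. For a single message, the trade-off between $\alpha$ and $\beta$ is now well understood. When $k=d$ it is achieved by the determinant codes of Elyasi and Mohajer \cite{det16,det18}. The matching converse is due to \cite{duursma,prakash,emt} for linear codes, and to Tian \cite{tian26} for all codes. When $k<d$, cascade codes \cite{cascade} are optimal among linear codes \cite{linear26}.

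Tian and Liu \cite{tianliu} combined the two requirements in the problem of \emph{multilevel diversity coding with regeneration}. They asked for its rate region, and in particular whether \emph{separate coding}, which uses one regenerating code per message, remains optimal. They showed that it is optimal at the minimum storage point, and everywhere if $n=3$. For $(n,d)=(4,3)$ they found a mixed code that beats it, and they determined the region with a computer-generated converse. Shao, Liu and Tian \cite{shao} proved that separate coding also attains the minimum bandwidth point. To our knowledge, no region in which mixing matters has been determined for any $d\geq4$.

\subsection{The Region for Levels $1$, $2$ and $d$}
We determine the region of linear codes with messages $M_1$, $M_2$ and $M_d$ for all $n>d\geq3$. For $d=3$ it consists of the six inequalities of \cite{tianliu}.

The converse does not follow by applying a single-level bound to each message. Once $M_2$ is fixed, what remains is a regenerating code for $M_d$, but its storage and bandwidth need not have decreased. What does decrease is the joint content of two nodes, and the joint content of one node and the repair data of another. We therefore prove bounds on the file size of a $k=d$ code in terms of these joint quantities. The proof removes the subspaces shared by pairs of nodes. It then sharpens the ordered repair argument of Duursma \cite{duursma} and Tian \cite{tian26} for codes in which no such subspace is left.

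\subsection{Mixing at an Arbitrary Level}
Any $j$ nodes of a determinant code of mode $j-1$ satisfy a linear relation. If this relation is made to evaluate to a symbol of $M_j$, then every $j$ nodes learn that symbol at no cost in storage or bandwidth. This gives an explicit mixed code for every level $j$, and it shows that separate coding is suboptimal for every $d\geq 3$. The construction extends the four-node code of \cite{tianliu}, which adds coded symbols of $M_2$ to a minimum bandwidth code for $M_3$. Placing data in the parities of a determinant code is also the principle behind cascade codes \cite{cascade}.

We do not settle the problem of Tian and Liu in full. The region with messages at the levels $3,\dots,d-1$ remains open, and our converse is proved for linear codes only.

The paper is organized as follows. Section~\ref{sec:main} states the results. Section~\ref{sec:code} presents the mixed code, and Section~\ref{sec:example} illustrates it for $d=4$. The rate region is established in Section~\ref{sec:proofs}, and the suboptimality of separate coding in Section~\ref{sec:sep}.

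\section{Main Result}\label{sec:main}
\emph{Notation:} Throughout, $n>d\geq3$, and
\[
N=d+1,\qquad \Delta=\binom{d+1}{2}.
\]
We write $[k]=\{1,\dots,k\}$. For subspaces $X$ and $Y$ we put $\dim(X|Y)=\dim(X+Y)-\dim Y$. Codes are linear over a fixed, sufficiently large finite field $\F$. The converse holds over every field.

\begin{defi}
A \emph{linear multilevel regenerating code} stores messages $M_k\in\F^{B_k}$, $k\in[d]$, by placing at most $\alpha$ linear functions of them on each of $n$ nodes, subject to two conditions.
\begin{enumerate}
\item For each $k$, any $k$ nodes determine $M_1,\dots,M_k$.
\item For every node and every set of $d$ other nodes, the content of the former is determined by at most $\beta$ linear functions of the content of each of the latter. These functions may depend on the helper set.
\end{enumerate}
The \emph{linear rate region} is the closure of the set of positive multiples of the tuples $(\alpha,\beta,B_1,\dots,B_d)$ of such codes.
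\end{defi}

The next theorem describes this region when $B_3=\dots=B_{d-1}=0$.

\begin{thm}\label{thm:region}
Let $\ta=\alpha-B_1$ and $\tb=\beta-B_1/d$. A nonnegative tuple $(\alpha,\beta,B_1,B_2,B_d)$ belongs to the linear rate region if and only if
\begin{align}
\tb&\geq\frac{B_2}{2d-1}+\frac{B_d}{\Delta},\label{eq:v0}\\
\ta+(d-1)\tb&\geq B_2+\frac{2d-1}{\Delta}B_d,\label{eq:p}\\
N\ta+\Delta\tb&\geq\frac{N(d+2)}{2d}B_2+3B_d,\label{eq:v1}\\
4\ta+2(d-1)\tb&\geq3B_2+\frac{3(2d-1)}{\Delta}B_d,\label{eq:q}\\
N\binom{\ell+1}{2}\ta+\Delta\tb&\geq\left[\frac N2\binom{\ell+1}{2}+\frac{\Delta}{2(d-1)}\right]B_2+\binom{\ell+2}{2}B_d,\qquad 2\leq\ell\leq d-1,\label{eq:vl}\\
\ta&\geq\frac{B_2}{2}+\frac{B_d}{d}.\label{eq:vd}
\end{align}
\end{thm}

\begin{rem}
For $d=3$ these are the inequalities that Tian and Liu \cite{tianliu} proved for $n=4$, in their case for nonlinear codes as well. For general $d$, the two extreme bounds \eqref{eq:v0} and \eqref{eq:vd} are known from \cite{shao} and \cite{roche}. Setting $B_1=B_2=0$ recovers the trade-off of determinant codes.
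\end{rem}

Our second result allows messages at all levels.

\begin{thm}\label{thm:sep}
Suppose that $B_d>0$ and that $B_j>0$ for some $j$ with $2\leq j\leq d-1$. The other message sizes are arbitrary. Then some achievable pair $(\alpha,\beta)$ lies outside the closure of the pairs achievable by separate coding. This holds in the class of linear codes, and also in the class of all exact-repair codes.
\end{thm}

\section{Construction of the Mixed Code}\label{sec:code}
Let $x_1,\dots,x_n$ be distinct elements of $\F$, and let $\psi_i=(1,x_i,\dots,x_i^{d-1})$.

\subsection{Determinant Codes}
We use the following result of Elyasi and Mohajer.

\begin{prop}[\cite{det16}, {\cite[Theorem~1 and Section~III]{det18}}]\label{prop:det}
Let $m\in[d]$. Let $\bD$ range over the matrices with rows indexed by $[d]$ and columns indexed by the $m$-subsets of $[d]$ that satisfy
\begin{equation}\label{eq:parity}
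\sum_{t=1}^{m+1}(-1)^{t}\,\bD_{y_t,\,J\setminus\{y_t\}}=0\qquad\text{for all }J=\{y_1<\dots<y_{m+1}\}\subseteq[d].
\end{equation}
Storing $\psi_i\bD$ on node $i$ gives a linear $(n,d,d)$ exact-repair code, the determinant code of mode $m$. Its storage, bandwidth and file size are
\[
(\alpha_m,\beta_m,F_m)=\left(\binom dm,\ \binom{d-1}{m-1},\ m\binom{d+1}{m+1}\right).
\]
\end{prop}

\subsection{Encoding}
Fix a level $j$ with $2\leq j\leq d-1$.

\underline{\textbf{Messages:}} The message $M_j$ is a column vector $z=(z_1,\dots,z_d)^{\mathsf T}$. The message $M_d$ consists of $d-j$ message matrices $\bD^{(1)},\dots,\bD^{(d-j)}$ of mode $j-1$.

\underline{\textbf{Node Content:}} Let $\bZ$ be the matrix of the same shape that has a $1$ in row $1$ and column $\{2,\dots,j\}$, and zeros elsewhere. Put $\bY^{(c)}=\bD^{(c)}+z_{j+c}\bZ$. Node $i$ stores
\[
\psi_iz,\quad\psi_i\bY^{(1)},\quad\dots,\quad\psi_i\bY^{(d-j)}.
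\]

\begin{prop}\label{prop:mixed}
This is a linear multilevel regenerating code with
\[
\alpha=1+(d-j)\alpha_{j-1},\quad\beta=1+(d-j)\beta_{j-1},\quad B_j=d,\quad B_d=(d-j)F_{j-1}.
\]
\end{prop}

The proof is given in Section~\ref{sec:proofs}.

\subsection{The Codes Needed for Theorem~\ref{thm:region}}\label{sec:list}
The region is generated by the following codes.
\[
\begin{array}{l|ccccc}
&\alpha&\beta&B_1&B_2&B_d\\\hline
\text{replication}&d&1&d&0&0\\
\text{minimum bandwidth code, }k=2&d&1&0&2d-1&0\\
\text{minimum storage code, }k=2&d-1&1&0&2d-2&0\\
\text{determinant code, }m\in[d]&\alpha_m&\beta_m&0&0&F_m\\
\text{mixed code, }j=2&(d-1)^2&d-1&0&d&(d-2)\Delta
\end{array}
\]
In the first code, every node stores the same $z\in\F^d$ and helper $i$ sends $\psi_iz$. The second and third are product-matrix codes \cite{rashmi}, which exist for all $n>d\geq2$ when $k=2$.

\section{An Illustrative Example for $d=4$}\label{sec:example}
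Take $d=4$ and $j=2$. For mode $1$, condition \eqref{eq:parity} says that the message matrix is symmetric. Thus $M_4$ consists of two symmetric $4\times4$ matrices, which hold $20$ symbols, and $M_2=z$ holds $4$ symbols. We add $z_3$ to the entry $(1,2)$ of the first matrix, and $z_4$ to the same entry of the second. Each node stores $\alpha=1+4+4=9$ symbols.

\subsection{Data Recovery}
Two nodes $i$ and $k$ can compute
\[
\psi_i\bY^{(c)}\psi_k^{\mathsf T}-\psi_k\bY^{(c)}\psi_i^{\mathsf T}=(x_k-x_i)\,z_{2+c},\qquad c=1,2,
\]
because the symmetric part cancels. This gives $z_3$ and $z_4$, and then $\psi_iz$ and $\psi_kz$ give $z_1$ and $z_2$. Four nodes also recover both matrices.

\subsection{Node Repair}
To repair node $f$, helper $h$ sends $\psi_hz$ and $\psi_h\bY^{(c)}\psi_f^{\mathsf T}$ for $c=1,2$, so $\beta=3$. From four helpers the new node obtains $z$ and $\bY^{(c)}\psi_f^{\mathsf T}$, and hence $\bD^{(c)}\psi_f^{\mathsf T}$. By symmetry this is the transpose of $\psi_f\bD^{(c)}$, and adding $z_{2+c}\psi_f\bZ$ restores the lost content.

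The point $(\alpha,\beta,B_2,B_4)=(9,3,4,20)$ meets \eqref{eq:p}, \eqref{eq:v1} and \eqref{eq:q} with equality. In particular $5\alpha+10\beta=75$. The bounds in Section~\ref{sec:sep} show that separate coding of the same messages requires $5\alpha+10\beta\geq230/3$.

\section{Proofs of the Code Properties and of the Rate Region}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
Regard a matrix $\bY$ of the given shape as the bilinear form $\phi_{\bY}$ on $\F^d\times\Lambda^{j-1}\F^d$ with $\phi_{\bY}(e_x,e_I)=\bY_{x,I}$. Define
\[
L_{\bY}(u_1,\dots,u_j)=\sum_{t=1}^{j}(-1)^{t-1}\phi_{\bY}\bigl(u_t,\ u_1\wedge\dots\wedge\widehat{u_t}\wedge\dots\wedge u_j\bigr).
\]
This form is multilinear and alternating. By \eqref{eq:parity}, $L_{\bD^{(c)}}$ vanishes on all increasing tuples of basis vectors, so it is zero. By Laplace expansion, $L_{\bZ}(u_1,\dots,u_j)$ is the determinant of the first $j$ coordinates of $u_1,\dots,u_j$.

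Node $i$ knows $\phi_{\bY^{(c)}}(\psi_i,\cdot)$. Hence nodes $i_1,\dots,i_j$ can evaluate
\[
L_{\bY^{(c)}}(\psi_{i_1},\dots,\psi_{i_j})=z_{j+c}\prod_{s<t}(x_{i_t}-x_{i_s}),
\]
and they learn $z_{j+1},\dots,z_d$. The symbols $\psi_{i_t}z$ then form an invertible Vandermonde system for $z_1,\dots,z_j$. Any $d$ nodes recover $z$, subtract the shifts $z_{j+c}\psi_i\bZ$, and decode the $\bD^{(c)}$.

For repair, helper $h$ sends $\psi_hz$. It also applies the linear repair map of the determinant code to each $\psi_h\bY^{(c)}$ and sends the result. The $d$ symbols $\psi_hz$ determine $z$. The new node $f$ can therefore remove the contribution of the shifts from the other received symbols. It rebuilds $\psi_f\bD^{(c)}$ by Proposition~\ref{prop:det}, adds its own shift, and computes $\psi_fz$.
\end{proof}

\subsection{A Polygon of Coefficients}
Both directions of Theorem~\ref{thm:region} use the polygon of inequalities satisfied by the determinant codes,
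\[
\cP=\{(a,b)\in\mathbb R_{\geq0}^2:\ a\alpha_m+b\beta_m\geq F_m\text{ for all }m\in[d]\}.
\]
To a pair $(a,b)$ we attach
\[
c_1=\frac{b}{d-1},\qquad c_2=\frac{a-c_1}{2},\qquad\pi=da+b-\Delta.
\]
The constraint for $m=1$ says that $\pi\geq0$ on $\cP$. We also have
\begin{equation}\label{eq:pi}
\pi-c_2=(2d-1)(c_1+c_2)-\Delta.
\end{equation}
Divide $\cP$ into the cells
\[
\cP_1=\cP\cap\{c_2\leq0\},\qquad\cP_2=\cP\cap\{0\leq c_2\leq\pi\},\qquad\cP_3=\cP\cap\{\pi\leq c_2\}.
\]
Define the points
\[
v_\ell=\binom{\ell+2}{2}^{-1}\left(N\binom{\ell+1}{2},\ \Delta\right)\quad(0\leq\ell\leq d-1),\qquad v_d=(d,0),
\]
\[
p=\frac{\Delta}{2d-1}\,(1,\ d-1),\qquad q=\frac{\Delta}{3(2d-1)}\,(4,\ 2d-2).
\]

\begin{lem}\label{lem:polygon}
The polygon $\cP$ has vertices $v_0,\dots,v_d$, and its recession cone is the nonnegative quadrant. Its cells are as follows.
\begin{itemize}
\item $\cP_1$ has vertices $v_0,p$ and extreme directions $(0,1)$ and $(1,d-1)$.
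\item $\cP_2$ has vertices $p,q,v_2,\dots,v_d$ and extreme directions $(1,0)$ and $(1,d-1)$.
\item $\cP_3$ is the triangle with vertices $p,v_1,q$.
\end{itemize}
\end{lem}

\begin{proof}
We have $N\alpha_m=(m+1)\binom N{m+1}$ and $\Delta\beta_m=\binom{m+1}{2}\binom N{m+1}$. Therefore
\begin{equation}\label{eq:slack}
N\binom{\ell+1}{2}\alpha_m+\Delta\beta_m-\binom{\ell+2}{2}F_m=\frac{(m-\ell)(m-\ell-1)}{2}\binom N{m+1}\geq0.
\end{equation}
Also $d\alpha_m\geq F_m$, with equality for $m=d$. So all $v_\ell$ lie in $\cP$, and the constraint for mode $m$ cuts out the edge $[v_{m-1},v_m]$.

The ratio $b/a$ equals $d/(\ell(\ell+1))$ at $v_\ell$ for $1\leq\ell\leq d-1$. The point $p$ lies on the line of mode $1$ and has ratio $d-1>d/2$, so it is interior to $[v_0,v_1]$. The point $q$ lies on the line of mode $2$ and has ratio $(d-1)/2\in(d/6,d/2)$, so it is interior to $[v_1,v_2]$. The line $c_2=0$ passes through the origin and $p$. The line $\pi=c_2$ passes through $p$ and $q$, and $\pi=0<c_2$ at $v_1$. The description of the cells follows.
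\end{proof}

\subsection{Repair Systems}
The converse is a statement about subspaces.

\begin{defi}
A \emph{repair system} is a finite-dimensional space $E$ with subspaces $W_i,R_i$, $i\in[N]$, such that
\[
E=\sum_iW_i,\qquad W_j\subseteq R_j,\qquad R_j=\sum_{i\neq j}(R_j\cap W_i)\quad\text{for all }j.
\]
Its parameters are $F=\dim E$ and the following averages, over nodes or over ordered pairs of distinct nodes:
\[
\sigma=\avg\dim W_i,\quad\rho=\avg\dim R_j,\quad\eta=\avg\dim(W_i+W_j),\quad\tau=\avg\dim(W_i+R_j).
\]
\end{defi}

For any subspace $U\subseteq E$, the images of the $W_i$ and $R_j$ in $E/U$ again form a repair system.

For $I\subseteq[N]\setminus\{j\}$ let $f_j(I)=\dim\sum_{i\in I}(R_j\cap W_i)$. Let $\varphi_1+\dots+\varphi_t$ be the average of $f_j(I)$ over all $j$ and all $I$ of size $t$. Since each $f_j$ is monotone and submodular,
\begin{equation}\label{eq:phi}
\varphi_1\geq\dots\geq\varphi_d\geq0,\qquad\rho=\sum_{t=1}^d\varphi_t,\qquad\tau=\sigma+\sum_{t=2}^d\varphi_t.
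\end{equation}
In particular,
\begin{equation}\label{eq:tau}
\tau\leq\sigma+\frac{d-1}{d}\rho.
\end{equation}

The main step of the converse is the following proposition. Put
\[
\kappa_1=\frac{N(d+2)}{2d},\qquad\kappa_2=\frac{N(d-2)}{2d},\qquad\text{so that }\kappa_1+\kappa_2=N.
\]

\begin{prop}\label{prop:main}
Every repair system satisfies
\begin{align}
F&\leq c_1\tau+c_2\eta\qquad\text{for all }(a,b)\in\cP_2,\label{eq:A}\\
3F&\leq N\tau-\kappa_2\rho.\label{eq:B}
\end{align}
\end{prop}

We need two lemmas. The first is the ordered repair argument of Duursma \cite{duursma}, in the inductive form used by Tian \cite{tian26}. We include a proof because we need the conditional dimensions in its statement. Write $W_{>i}=\sum_{k>i}W_k$.

\begin{lem}\label{lem:ordered}
Let $W_1,\dots,W_N$ span a space $E$ of dimension $F$. For $i<j$ let $S_{ij}\subseteq W_i$, put $S_j=\sum_{i<j}S_{ij}$, and assume that $W_j\subseteq S_j+W_{>j}$ for all $j$. Define
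\[
G_j=\dim(W_j|W_{>j})+\sum_{i<j}\dim(S_{ij}|W_{>i}).
\]
Then $G_j\leq\dim(S_j|W_{>j})$. Moreover, for every integer $\ell\geq0$,
\begin{equation}\label{eq:ordered}
\binom{\ell+2}{2}F\leq\binom{\ell+1}{2}\sum_i\dim W_i+\sum_jG_j.
\end{equation}
\end{lem}

\begin{proof}
By the hypothesis on $W_j$,
\[
\dim(S_j|W_{>j})=\dim(W_j|W_{>j})+\dim(S_j|W_j+W_{>j}).
\]
Expand the last term by the chain rule in the order $i=j-1,\dots,1$. The term of $S_{ij}$ is conditioned on a subspace of $W_{>i}$, so it is at least $\dim(S_{ij}|W_{>i})$. This proves the first claim.

Let $D=\sum_i\dim W_i-F$ and $B^*=\sum_{i<j}\dim(S_{ij}|W_{>i})$. Since $\sum_jG_j=F+B^*$, inequality \eqref{eq:ordered} is equivalent to
\[
F+B^*\geq(\ell+1)F-\binom{\ell+1}{2}D.
\]
This is clear for $\ell=0$, and we proceed by induction.

Let $V=\sum_i(W_i\cap W_{>i})$, so that $\dim V\leq D$. Pass to $E/V$, and denote the resulting objects by bars. The hypotheses of the lemma are preserved, and
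\[
\dim\bar W_i\leq\dim(W_i|W_{>i}),\qquad\dim\bar S_{ij}\leq\dim(S_{ij}|W_{>i}).
\]
Hence $\bar F\geq F-D$ and $\bar D\leq F-\bar F\leq D$. Applying the first claim and the induction hypothesis in $E/V$ gives
\[
B^*\geq\sum_{i<j}\dim\bar S_{ij}\geq\sum_j\bar G_j\geq\ell\bar F-\binom\ell2\bar D\geq\ell F-\binom{\ell+1}{2}D.\qedhere
\]
\end{proof}

Applied directly to a repair system, Lemma~\ref{lem:ordered} gives \eqref{eq:ordered} with $\sum_{t=1}^dt\varphi_t$ in place of $\sum_jG_j$. This involves $\varphi_1$, which does not appear in $\tau$. The second lemma replaces the largest increment $\varphi_1$ by the smallest one.

\begin{lem}\label{lem:disjoint}
Suppose that a repair system has $W_i\cap W_j=0$ for all $i\neq j$. Then for every integer $\ell\geq0$,
\[
\binom{\ell+2}{2}F\leq\binom{\ell+1}{2}N\sigma+\Gamma,\qquad\text{where }\Gamma=\sum_{t=2}^dt\varphi_t+\varphi_d.
\]
\end{lem}

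\begin{proof}
Order the nodes uniformly at random and relabel them $1,\dots,N$. Take $S_{ij}=R_j\cap W_i$ for all $i<j$, with one exception. For $S_{N-1,N}$ take a subspace of $R_N\cap W_{N-1}$ that is a complement of $\sum_{i<N-1}S_{iN}$ in $R_N$. Its expected dimension is $\varphi_d$. The hypotheses of Lemma~\ref{lem:ordered} hold, so it suffices to show that $\sum_jG_j$ has expectation at most $\Gamma$.

For $j<N$,
\[
G_j\leq\dim(R_j|W_{>j})\leq\dim R_j-f_j(\{j+1,\dots,N\}),
\]
and the right side has expectation $\sum_{t>N-j}\varphi_t$. These terms add up to $\sum_{t=2}^d(t-1)\varphi_t$.

For $j=N$, the chain rule gives
\[
\sum_{i<N-1}\dim(S_{iN}|W_{>i})\leq\dim(R_N|W_{N-1}+W_N).
\]
Using $W_N\subseteq R_N$ and $W_{N-1}\cap W_N=0$, we obtain
\begin{align*}
G_N&\leq\dim W_N+\dim S_{N-1,N}+\dim(R_N+W_{N-1})-\dim(W_{N-1}+W_N)\\
&=\dim S_{N-1,N}+\dim(R_N|W_{N-1}).
\end{align*}
The expectation of this bound is $\varphi_d+\sum_{t=2}^d\varphi_t$. The total is $\Gamma$.
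\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $F$. Step~1 treats systems with pairwise disjoint nodes, which include the case $F=0$. Step~2 reduces every other system to a smaller one.

\textbf{Step 1 (Pairwise disjoint nodes):} In this case $\eta=2\sigma$ and $\varphi_1=\varphi_2$. Write $\Gamma=\sum_{t=2}^d\omega_t\varphi_t$, where $\omega_t=t$ for $t<d$ and $\omega_d=d+1$. The weights $\omega_t$ increase, and their sum is $\Delta$.

Let $\gamma=\frac1{d-1}\sum_{t=2}^d\varphi_t$. Since the $\varphi_t$ are nonincreasing, Chebyshev's sum inequality gives $\Gamma\leq\Delta\gamma$. By Lemma~\ref{lem:disjoint}, the inequality $F\leq a\sigma+b\gamma$ holds for $(a,b)=v_0,\dots,v_{d-1}$. It also holds for $v_d$, because any $d$ of the $W_i$ span $E$. By Lemma~\ref{lem:polygon} it holds on all of $\cP$. Finally, $\tau=\sigma+(d-1)\gamma$ by \eqref{eq:phi}, so $a\sigma+b\gamma=c_1\tau+c_2\eta$. This proves \eqref{eq:A}.

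For \eqref{eq:B}, Lemma~\ref{lem:disjoint} with $\ell=1$ gives $3F\leq N\sigma+\Gamma$. By \eqref{eq:phi} and $\varphi_1=\varphi_2$,
\[
N\tau-\kappa_2\rho=N\sigma+\kappa_1\sum_{t=2}^d\varphi_t-\kappa_2\varphi_2.
\]
It remains to show that
\begin{equation}\label{eq:abel}
\kappa_2\varphi_2+\sum_{t=2}^d(\omega_t-\kappa_1)\varphi_t\leq0.
\end{equation}
Consider the partial sums $P_s=\kappa_2+\sum_{t=2}^s(\omega_t-\kappa_1)$ for $2\leq s\leq d$. They form a convex sequence, and
\[
P_2=2-\frac{2N}{d}<0,\qquad P_d=\kappa_2+\Delta-(d-1)\kappa_1=0.
\]
So $P_s\leq0$ for all $s$. With $\varphi_{d+1}=0$, the left side of \eqref{eq:abel} equals $\sum_{s=2}^dP_s(\varphi_s-\varphi_{s+1})\leq0$.

\textbf{Step 2 (Removing the shared subspaces):} For $i\neq j$ let $U_{ij}=W_i\cap W_j$. Put $U_i=\sum_{j\neq i}U_{ij}$ and $U=\sum_iU_i$, and suppose that $u=\dim U>0$. By induction, the system $E/U$ satisfies \eqref{eq:A} and \eqref{eq:B}. Passing to $E/U$ lowers $F$ by $u$. It lowers $\eta$, $\tau$ and $\rho$ by
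\[
\delta_\eta=\avg\dim\bigl((W_i+W_j)\cap U\bigr),\quad\delta_\tau=\avg\dim\bigl((W_i+R_j)\cap U\bigr),\quad\delta_\rho=\avg\dim(R_j\cap U).
\]
It suffices to prove that
\begin{equation}\label{eq:drop}
u\leq c_1\delta_\tau+c_2\delta_\eta\qquad\text{and}\qquad3u\leq N\delta_\tau-\kappa_2\delta_\rho.
\end{equation}

Choose a basis of $U$ in which each vector lies in some $U_{ij}$, and label that vector by the pair $\{i,j\}$. Of the $\Delta$ pairs of nodes, exactly $2d-1$ meet a given label. Therefore
\[
\delta_\tau\geq\delta_\eta\geq\avg\dim(U_i+U_j)\geq\frac{2d-1}{\Delta}\,u.
\]
On $\cP_2$ we have $c_1,c_2\geq0$, and $(2d-1)(c_1+c_2)\geq\Delta$ by \eqref{eq:pi}. This gives the first inequality in \eqref{eq:drop}.

For the second, let $X_j=R_j\cap U$, and note that $U_j\subseteq X_j$. Each label contains two nodes, so
\[
\delta_\rho\geq\avg\dim U_j\geq\frac{2u}{N}.
\]
For fixed $j$, the quotient $U/X_j$ is spanned by the images of the $U_{ik}$ with $i,k\neq j$. Choosing a labeled basis of this quotient shows that
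\[
\sum_{i\neq j}\dim(U_i|X_j)\geq2(u-\dim X_j).
\]
Since $(W_i+R_j)\cap U\supseteq X_j+U_i$, we obtain $\delta_\tau\geq\delta_\rho+\frac2d(u-\delta_\rho)$. Using $N-\kappa_2-2N/d=\kappa_2\geq0$, we conclude that
\[
N\delta_\tau-\kappa_2\delta_\rho\geq\frac{2N}{d}u+\kappa_2\delta_\rho\geq\frac{2N}{d}u+\frac{d-2}{d}u=3u.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:region}}
\begin{proof}[Converse]
Keep $N$ of the nodes of a linear code. Let $E$ be the space of all linear functions of $(M_1,M_2,M_d)$, and identify each message with the span of its coordinates. Let $W_i$ be the span of the symbols stored on node $i$. Let $R_j$ be the span of the symbols sent to node $j$ when the other $d$ nodes repair it. This is a repair system with $\sigma\leq\alpha$ and $\rho\leq d\beta$.

We use subscript $1$ for the parameters of $E/M_1$, and subscript $2$ for those of $E/(M_1+M_2)$. The latter space has dimension $B_d$.

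Since $M_1\subseteq W_j\subseteq R_j$, we have $\sigma_1\leq\ta$ and $\rho_1\leq d\tb$. Since $M_2\subseteq W_i+W_j\subseteq W_i+R_j$, inequality \eqref{eq:tau} gives
\begin{equation}\label{eq:peel}
\eta_2+B_2=\eta_1\leq2\ta,\qquad\tau_2+B_2=\tau_1\leq\sigma_1+\frac{d-1}{d}\rho_1\leq\ta+(d-1)\tb.
\end{equation}
Applying \eqref{eq:A} to $E/(M_1+M_2)$ yields
\[
a\ta+b\tb\geq(c_1+c_2)B_2+B_d\qquad\text{for all }(a,b)\in\cP_2.
\]
At the vertices $p$, $q$, $v_2,\dots,v_{d-1}$ and $v_d$ this is \eqref{eq:p}, \eqref{eq:q}, \eqref{eq:vl} and \eqref{eq:vd}, respectively.

Next, $\sigma_1\leq\rho_1$, so \eqref{eq:peel} also gives $\tau_2+B_2\leq(2d-1)\tb$. At the vertex $p$, inequality \eqref{eq:A} says that $\tau_2\geq(2d-1)B_d/\Delta$. Together these prove \eqref{eq:v0}.

Finally, $\tau-\rho=\avg\dim(W_i|R_j)$ does not increase in a quotient. Hence, by \eqref{eq:B} and \eqref{eq:peel},
\begin{align*}
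3B_d+\kappa_1B_2&\leq\kappa_1(\tau_2+B_2)+\kappa_2(\tau_2-\rho_2)\leq N\tau_1-\kappa_2\rho_1\\
&\leq N\sigma_1+\frac N2\rho_1\leq N\ta+\Delta\tb,
\end{align*}
which is \eqref{eq:v1}.
\end{proof}

\begin{proof}[Achievability]
Codes can be stored side by side, resources can be left unused, and message symbols can be set to zero. By Farkas' lemma, it therefore suffices to prove the following. If an inequality
\[
a\alpha+b\beta\geq w_1B_1+w_2B_2+wB_d
\]
has nonnegative coefficients and holds for all codes listed in Section~\ref{sec:list}, then it holds for all nonnegative tuples satisfying \eqref{eq:v0}--\eqref{eq:vd}.

The replication code forces $w_1\leq a+b/d$. So it is enough to derive $a\ta+b\tb\geq w_2B_2+wB_d$. The two codes with $k=2$ force
\[
w_2\leq\Omega_1:=\frac{da+b}{2d-1},\qquad w_2\leq\Omega_2:=c_1+c_2.
\]

Suppose first that $w=0$. If $b\geq(d-1)a$, then a nonnegative combination of \eqref{eq:v0} and \eqref{eq:p} gives $a\ta+b\tb\geq\Omega_1B_2$. If $b\leq(d-1)a$, then a nonnegative combination of \eqref{eq:p} and \eqref{eq:vd} gives $a\ta+b\tb\geq\Omega_2B_2$.

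Otherwise normalize $w=1$. The determinant codes force $(a,b)\in\cP$, and the mixed code forces
\[
w_2\leq\Omega_3:=\frac{a+b+(d-2)\pi}{d}.
\]
The three bounds on $w_2$ are affine in $(a,b)$, and they are related by
\[
\Omega_1=\Omega_2+\frac{c_2}{2d-1},\qquad\Omega_3=\Omega_2+\frac{d-2}{d}(\pi-c_2).
\]
In particular, all three agree at $p$, and $\Omega_2=\Omega_3$ at $q$.

We claim that $a\ta+b\tb\geq\Omega_iB_2+B_d$ on the cell $\cP_i$. At each vertex of $\cP_i$, this is one of \eqref{eq:v0}--\eqref{eq:vd} up to scaling. Indeed, the vertices of $\cP_2$ were matched above, $v_0$ gives \eqref{eq:v0}, and $v_1$ gives \eqref{eq:v1}. Along the extreme directions of $\cP_1$ and $\cP_2$, the required inequalities are those derived for $w=0$. The claim now follows from Lemma~\ref{lem:polygon}, and it completes the proof.
\end{proof}

\section{Suboptimality of Separate Coding}\label{sec:sep}
In this section we use the mixed code for a general level $j$. We rely on two known converses, both valid for nonlinear codes. The cut-set bound \cite{dimakis} implies that an $(n,j,d)$ code with file size $B$ satisfies
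\begin{equation}\label{eq:cut}
B\leq j\alpha,\qquad B\leq(j-1)\alpha+(d-j+1)\beta.
\end{equation}
By Tian's theorem \cite{tian26}, an exact-repair $(n,d,d)$ code satisfies
\begin{equation}\label{eq:tian}
\binom{\ell+2}{2}B\leq N\binom{\ell+1}{2}\alpha+\Delta\beta\qquad(0\leq\ell\leq d-1).
\end{equation}
For linear codes, \eqref{eq:tian} is also contained in Theorem~\ref{thm:region}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $a=N\binom j2$ and $b=\Delta$, and call $a\alpha+b\beta$ the cost of a code. Let $s_k$ be the infimum of the cost per message symbol over the $(n,k,d)$ exact-repair codes in the class under consideration. The infimum of the cost of separate coding is $\sum_ks_kB_k$.

By \eqref{eq:tian} and \eqref{eq:slack} with $\ell=j-1$, we have $s_d=\binom{j+1}{2}$, and the determinant code of mode $j-1$ attains this value.

To bound $s_j$, write
\[
(a,b)=\mu\,(j-1,\ d-j+1)+\nu\,(j,\ 0).
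\]
Here $\mu>0$. Also $\nu>0$, because
\[
\frac ab=\frac{j(j-1)}{d}>\frac{j-1}{d-j+1}
\]
is equivalent to $(j-1)(d-j)>0$. By \eqref{eq:cut}, $s_j\geq\mu+\nu$.

The mixed code of Proposition~\ref{prop:mixed} has cost $a+b+s_d(d-j)F_{j-1}$. Separate coding of the same messages costs at least $ds_j+s_d(d-j)F_{j-1}$. Since $a+b=d\mu+j\nu$, the mixed code saves at least $(d-j)\nu$.

Choose $\theta>0$ with $\theta d\leq B_j$ and $\theta(d-j)F_{j-1}\leq B_d$. By space sharing, store these portions of $M_j$ and $M_d$ in the mixed code. Store everything else separately, at a cost arbitrarily close to the infimum. The total cost can be brought arbitrarily close to a value that is at most
\[
\sum_ks_kB_k-\theta(d-j)\nu,
\]
and hence strictly below the infimum for separate coding.
\end{proof}

\begin{rem}
For linear codes with levels $1$, $2$ and $d$, separate coding attains the whole trade-off if and only if $B_2B_d=0$. One direction is Theorem~\ref{thm:sep}. For the other, the mixed code is not needed in the list of Section~\ref{sec:list} when $B_2B_d=0$. If $B_2=0$ it is dominated by $d-2$ determinant codes of mode $1$, and if $B_d=0$ it is dominated by the minimum bandwidth code with $k=2$. This extends the four-node criterion of \cite{tianliu} to all $n>d\geq3$.
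\end{rem}

\end{document}
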